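\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sing}{Sing}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\ep{\varepsilon}
\newcommand\lesc{\underline{\mathrm{esc}}}
\newcommand\uesc{\overline{\mathrm{esc}}}

\begin{document}
\title[Singular systems and Assouad dimension]{Singular systems of linear forms in sets of given Assouad dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kadyrov, Kleinbock, Lindenstrauss and Margulis proved that the $m\times n$ matrices whose trajectories in the space of lattices escape on average form a set of codimension at least $\frac{mn}{m+n}$. We find the optimal form of this bound inside an arbitrary set of matrices. If the set has Assouad dimension $s$, then its escaping part has packing dimension at most $F(s)$, where $F$ is an explicit piecewise linear function. For every $m$, $n$ and $s$, Ahlfors $s$-regular sets come arbitrarily close to this bound. The proof uses neither a measure nor self-similarity. It shows that escape forces a block of the matrix to be constant on a definite proportion of scales.
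\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge n\ge1$, put $d=m+n$, and let $X=\SL(d,\R)/\SL(d,\Z)$ be the space of unimodular lattices in $\R^d$. For $t\in\R$ and $A$ in the space $M_{m,n}$ of real $m\times n$ matrices, write
$$g_t=\diag(e^{nt}I_m,e^{-mt}I_n),\qquad u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}.$$
Passing to dual lattices exchanges $m$ and $n$, so the assumption $m\ge n$ is no restriction. The matrix $A$ is \textsl{singular} if, for each $\ep>0$ and all large $T$, the system $\|A\mathbf q-\mathbf p\|<\ep T^{-n/m}$, $0<\|\mathbf q\|<T$ has an integer solution. Dani \cite{Dani} showed that this happens exactly when $g_tu_A\Z^d$ diverges in $X$. We denote the set of singular matrices by $\Sing$. For $x\in X$ put
$$\lesc(x)=\inf_Q\,\liminf_{T\to\infty}\frac1T\big|\{\tau\in[0,T]:g_\tau x\notin Q\}\big|,$$
where $Q$ runs over compact subsets of $X$, and define $\uesc(x)$ in the same way with $\limsup$. The point $x$ \textsl{escapes on average} if $\lesc(x)=1$.

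Kadyrov, Kleinbock, Lindenstrauss and Margulis \cite[Theorem 1.1, Remark 2.1]{KKLM} proved that for all $x\in X$ and $0<\delta\le 1$,
\begin{equation}\label{kklm}
\dim_H\{A\in M_{m,n}:\lesc(u_Ax)\ge\delta\}\le mn-\frac{\delta mn}{m+n}.
\end{equation}
The dimension of $\Sing$ was computed for $n=1$ by Cheung \cite{Che} and by Cheung and Chevallier \cite{CC}. Das, Fishman, Simmons and Urba\'nski \cite{DFSU} showed that \eqref{kklm} is an equality for $x=\Z^d$ and all $m,n,\delta$, also for packing dimension.

Bugeaud, Cheung and Chevallier \cite[Problem 6]{BCC} asked what happens inside a fractal. Khalil \cite{Kha} extended the case $n=\delta=1$ of \eqref{kklm} to self-similar sets with the open set condition. Aggarwal and Ghosh \cite{AG} treated matrices whose entries lie in homogeneous self-similar subsets of $\R$; their bound is explicit when $n=1$ or the set is a cube. See also \cite{KP} for weighted approximation on self-similar sets and \cite{SY} for affine subspaces. The arguments of \cite{Kha,AG} use self-similarity to iterate an integral inequality.

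Here we allow an arbitrary set $E\subset M_{m,n}$. Let $N(S,r)$ be the least number of balls of radius $r$ that cover $S$. The \textsl{Assouad dimension} $\dim_AE$ is the infimum of those $\alpha$ for which, with some constant $C$,
$$N\big(E\cap B(z,R),r\big)\le C(R/r)^\alpha\quad\text{for all $z$ and all }0<r<R\le1.$$
It equals $s$ if $E$ is \textsl{Ahlfors $s$-regular}, that is, if $E$ carries a measure giving mass comparable to $r^s$ to each small ball of radius $r$ centered on $E$. Put
$$\sigma=\frac{n(m+n-2)}{(m-1)(m+n)}\qquad(\sigma=\tfrac12\text{ if }m=n=1).$$
Define $F(s)=s$ for $0\le s\le n(m-1)$. For $s=n(m-1)+p$ with $0<p\le n$, define
\begin{equation}\label{defF}
F(s)=n(m-1)+q,\qquad q=\max\Big\{\frac{pn}{m+n},\ \sigma\min(p,1)\Big\}.
\end{equation}

\begin{thm}\label{upper}
Let $E\subset M_{m,n}$ satisfy $\dim_AE\le s\le mn$. For every $x\in X$ and $0<\delta\le1$, both
$$\dim_P\{A\in E:\lesc(u_Ax)\ge\delta\}\quad\text{and}\quad\dim_H\{A\in E:\uesc(u_Ax)\ge\delta\}$$
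are at most $(1-\delta)s+\delta F(s)$.
\end{thm}

Since $F(mn)=mn-\frac{mn}{m+n}$, the case $E=M_{m,n}$ gives \eqref{kklm}. The bound is optimal for all values of the parameters, even among regular sets.

\begin{thm}\label{lower}
For any $0<s\le mn$, $0<\delta\le1$ and $\ep>0$ there is a compact Ahlfors $s$-regular set $E\subset M_{m,n}$ with
$$\dim_H\{A\in E:\lesc(u_A\Z^d)\ge\delta\}\ge(1-\delta)s+\delta F(s)-\ep.$$
If $m\ge2$, there is also such a set $E$ with $\dim_H(E\cap\Sing)\ge F(s)-\ep$.
\end{thm}

\begin{cor}
Let $m\ge2$. The supremum of $\dim_H(E\cap\Sing)$ over all sets $E$ of Assouad dimension $s$ equals $F(s)$, and the same holds for $\dim_P$. This supremum is smaller than $s$ exactly when $s>mn-n$ if $m>n$, and exactly when $s>n^2-n+1$ if $m=n$.
\end{cor}

For $n=1$ and $s>m-1$ we have $F(s)=s-\frac{m(s-m+1)}{m+1}$. Khalil \cite{Kha} obtained this upper bound for self-similar sets. For $n\ge2$ a second way of escaping competes with the one that is extremal in \eqref{kklm}, and $F$ is constant on an interval. For example, for $3\times2$ matrices,
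$$F(4+p)=4+\begin{cases}3p/5,&0\le p\le1,\\3/5,&1\le p\le3/2,\\2p/5,&3/2\le p\le2.\end{cases}$$
Assouad dimension cannot be replaced in Theorem \ref{upper} by Hausdorff or packing dimension, because $E$ may itself consist of singular matrices. Our results do not determine the dimension of $\Sing$ in an individual fractal, such as the Cantor dust.

Our next result uses more information about $E$. For $0\le c\le m$ and $0\le a\le n$ let $R_{c,a}=\{1,\dots,c\}\times\{1,\dots,a\}$. A \textsl{shape} is a possibly empty union $\omega$ of such rectangles. An \textsl{$\omega$-flat} is an affine subspace of $M_{m,n}$ obtained by fixing the entries of $k_1Ak_2$ in the positions $\omega$, for some $k_1\in O(m)$ and $k_2\in O(n)$. Its codimension is the cardinality $|\omega|$. For $c,a\ge1$ define $s_{c,a}(E)$ like $\dim_AE$, but covering only the part of $E\cap B(z,R)$ within distance $r$ of an $R_{c,a}$-flat, uniformly over all such flats. Put
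\begin{gather*}
r(c,a)=mn-ma-nc,\qquad w_i=\min\{ni,m(d-i)\},\\
\theta(c,a)=1-r(c,a)/w_{m+a-c}.
\end{gather*}
One has $\theta(c,a)>0$ for $c,a\ge1$.

\begin{thm}\label{slices}
Let $E\subset M_{m,n}$ and $s=\dim_AE$. Then both dimensions in Theorem \ref{upper} are at most
$$s-\delta\min_{c,a\ge1}\frac{s-s_{c,a}(E)}{\theta(c,a)}.$$
\end{thm}

For $n=1$ we have $\theta(c,1)=\frac{m+1}{m+1-c}$. For a self-similar set with the open set condition, $s-s_{c,1}(E)$ is at least the exponent $\alpha_c$ of \cite{Kha}. Thus Theorem \ref{slices} contains \cite[Theorem A]{Kha}.

Both upper bounds come from a refinement of the covering theorem \cite[Theorem 1.5]{KKLM} that locates the covering sets, rather than only counting them. Given an integer $b\ge 2$, a \textsl{cube of generation $k$} is a half-open $b$-adic cube of side $b^{-k}$ in $[0,1)^{mn}\subset M_{m,n}$. Its \textsl{children} are its subcubes of generation $k+1$. We consider two kinds of pairs $(\chi,\gamma)$, where $\chi$ is a nondecreasing function of a shape and $\gamma\ge0$:
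\begin{align}
\chi(\omega)&=\max(|\omega|-n+p,\,0),&\gamma&=p-q,\label{pair1}\\
\chi(\omega)&=\max\{\theta(c,a):\varnothing\ne R_{c,a}\subset\omega\},&\gamma&=1.\label{pair2}
\end{align}
In \eqref{pair1}, $p$ and $q$ are as in \eqref{defF}. In \eqref{pair2}, $\chi(\varnothing)=0$.

\begin{thm}\label{main}
For every large integer $b=e^{dt}$ one can assign a shape $\omega(y)$ to each $y\in X$ so that the following hold.
\begin{itemize}
\item[(a)] For any $x\in X$, any cube $B$ of generation $k$ and any shape $\omega_0$, the set $\{A\in B:\omega(g_{kt}u_Ax)=\omega_0\}$ lies within distance $O(b^{-k-1})$ of a union of $O(1)$ $\omega_0$-flats.
\item[(b)] For each pair \eqref{pair1} or \eqref{pair2} there are a compact set $Q\subset X$ and a locally bounded function $C$ on $X$ such that, for all $y\in X$ and $N\ge1$,
$$\sum_{k=0}^{N-1}\chi\big(\omega(g_{kt}y)\big)\ge\frac\gamma t\,\big|\{\tau\in[0,Nt]:g_\tau y\notin Q\}\big|-O(N/b)-C(y).$$
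\end{itemize}
The implied constants depend only on $m$, $n$ and $p$.
\end{thm}

\begin{remark}
Take $p=n$, so that $\chi(\omega)=|\omega|$ and $\gamma=mn/d$. The count in \S\ref{sec2} then shows that the matrices whose trajectories spend a proportion at least $\delta$ of $[0,Nt]$ outside $Q$ meet at most $C'(x)\,C_1^Ne^{(d-\delta)mntN}$ cubes of generation $N$. Here $C_1$ depends only on $m$ and $n$. This is the estimate of \cite[Theorem 1.5]{KKLM}, with $C_1^N$ in place of $t^{3N}$.
\end{remark}

Several ideas are borrowed. Height functions with concave weights come from \cite{KKLM}, which builds on \cite{EMM}. Linear functionals are used to balance the parts of a cusp excursion by Mor \cite{Mor}. Following short subspaces along a trajectory is the method of Schmidt and Summerer \cite{SS}. The number $|\omega|$ is the local codimension of \cite{DFSU}, whose variational principle we use for Theorem \ref{lower}. To reach the optimal bound we need weights that are not concave.

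In \S\ref{sec2} we deduce Theorems \ref{upper} and \ref{slices} from Theorem \ref{main}, which is proved in \S\S\ref{sec3}--\ref{sec5}. Theorem \ref{lower} is proved in \S\ref{sec6}.

\section{Proofs assuming Theorem \ref{main}}\label{sec2}

\subsection*{Notation} Unless indicated otherwise, the constants in $O(\cdot)$, $\ll$ and $\asymp$ depend only on $m,n,p$. In particular they do not depend on $b$. Vectors carry Euclidean norms.

\begin{prop}\label{count}
Let $E\subset[0,1)^{mn}$, $x\in X$ and $s,\lambda\ge0$, and let $(\chi,\gamma)$ be as in \eqref{pair1} or \eqref{pair2}. Suppose that for each $\ep>0$ and all large $b$, every cube of every generation $k$ has, for every shape $\omega_0$, at most $b^{s-\lambda\chi(\omega_0)+\ep}$ children meeting $\{A\in E:\omega(g_{kt}u_Ax)=\omega_0\}$. Then both dimensions in Theorem \ref{upper} are at most $s-\delta\lambda\gamma$.
\end{prop}

\begin{proof}
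Fix $\ep>0$ and a large $b$, and take $Q$ from Theorem \ref{main}(b). Let $Z_N$ be the set of $A\in E$ for which $g_\tau u_Ax$ spends time at least $(\delta-\ep)Nt$ outside $Q$ during $[0,Nt]$. Sort the points of $Z_N$ by the sequence $\omega_k=\omega(g_{kt}u_Ax)$, $0\le k<N$. There are at most $2^{mnN}\le b^{\ep N}$ such sequences. By (b), each of them satisfies
$$\sum_k\chi(\omega_k)\ge\gamma(\delta-\ep)N-\ep N-C',$$
with $C'$ independent of $N$. By hypothesis, the points with a given sequence meet at most $\prod_kb^{s-\lambda\chi(\omega_k)+\ep}$ cubes of generation $N$. Hence $Z_N$ meets at most $b^{\lambda C'}b^{\alpha N}$ cubes of generation $N$, where
$$\alpha=s-\delta\lambda\gamma+(2+\lambda+\lambda\gamma)\ep.$$

If $\lesc(u_Ax)\ge\delta$, then $A$ lies in one of the sets $\bigcap_{N\ge N_0}Z_N$, each of which has upper box dimension at most $\alpha$. If $\uesc(u_Ax)\ge\delta$, then $A$ lies in $\limsup Z_N$, which has Hausdorff dimension at most $\alpha$. Now let $\ep\to0$.
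\end{proof}

\begin{proof}[Proof of Theorems \ref{upper} and \ref{slices}]
After splitting $E$ into countably many pieces and translating $x$, we may assume that $E\subset[0,1)^{mn}$.

Theorem \ref{upper} is trivial if $s\le n(m-1)$, since $\dim_P\le\dim_A$. Otherwise use the pair \eqref{pair1}. For large $b$, a cube has at most $b^{s+\ep}$ children meeting $E$. By (a), it has $O(b^{mn-|\omega_0|})$ children meeting the set where the shape is $\omega_0$. Since
$$\min(s,\,mn-|\omega_0|)=s-\chi(\omega_0),$$
Proposition \ref{count} applies with $\lambda=1$. It gives the bound $s-\delta(p-q)=(1-\delta)s+\delta F(s)$.

For Theorem \ref{slices} use \eqref{pair2}, and let $\lambda$ be the minimum in the statement. An $\omega_0$-flat lies in an $R_{c,a}$-flat whenever $R_{c,a}\subset\omega_0$, and $s_{c,a}(E)\le s-\lambda\theta(c,a)$. So (a) again gives the hypothesis of Proposition \ref{count}.
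\end{proof}

\begin{remark}
There is a version for subsets of $X$. Locally, write points of $X$ as $hu_Ax$ with $h$ block lower triangular. The quantities $\lesc$ and $\uesc$ do not depend on $h$. The same count, with cubes in all $\dim X$ coordinates, shows that the points with $\lesc\ge\delta$ in a set of Assouad dimension at most $\dim X-mn+s$ form a set of packing dimension at most $\dim X-mn+(1-\delta)s+\delta F(s)$.
\end{remark}

\section{Estimates for short subspaces}\label{sec3}

Let $\lambda_1(y)\le\dots\le\lambda_d(y)$ be the successive minima of $y\in X$. Put
$$f_i=\log\lambda_i,\qquad\Delta_i=f_{i+1}-f_i,\qquad h_i=-(f_1+\dots+f_i),\qquad h_0=0.$$
Along a trajectory the $f_i$ have slopes in $[-m,n]$, so the gaps $\Delta_i$ are $d$-Lipschitz. The sequence $(h_i)$ has second differences $-\Delta_i$, and $h_d=O(1)$ by Minkowski's second theorem. Therefore
\begin{equation}\label{hgap}
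\max_j\Delta_j\ll h_i+O(1),\qquad |h_i|\ll\max_j\Delta_j+1\qquad(1\le i\le d-1).
\end{equation}
By Mahler's criterion, the sets $\{\max_j\Delta_j\le M\}$ are compact.

If $\Delta_i(y)>0$, the vectors of $y$ of length at most $\lambda_i(y)$ span an $i$-dimensional subspace $W_i(y)$. These subspaces are nested. Write $\|W_i(y)\|$ for the covolume of $y\cap W_i(y)$. Minkowski's theorem gives
\begin{equation}\label{covol}
h_i(y)=-\log\|W_i(y)\|+O(1).
\end{equation}
Moreover, for $g\in\SL(d,\R)$,
\begin{equation}\label{stable}
\|g\|\,\|g^{-1}\|<e^{\Delta_i(y)}\quad\Longrightarrow\quad W_i(gy)=gW_i(y).
\end{equation}
Indeed, $gW_i(y)$ contains $i$ independent vectors of $gy$ of length at most $\|g\|\lambda_i(y)$, while all vectors of $gy$ outside it have length at least $\lambda_{i+1}(y)/\|g^{-1}\|$. In particular, on a time interval where $\Delta_i(g_\tau y)>0$ we have $W_i(g_\tau y)=g_\tau W$ for a fixed $W$.

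Decompose $\R^d=\R^m\oplus\R^n$. Then $\bigwedge^i\R^d$ is the orthogonal sum of the spaces $\bigwedge^{m-c}\R^m\otimes\bigwedge^a\R^n$ with $m+a-c=i$. On this summand $g_\tau$ acts by $e^{r(c,a)\tau}$, and
\begin{equation}\label{rid}
r(c,a)=ni-da=(m-c)(n-a)-ac.
\end{equation}
Let $w=\sum_aw^{(a)}$ be a Pl\"ucker vector of an $i$-dimensional subspace $W$, and let $\rho>0$ be small. We call $W$ \textsl{$\rho$-pure of type $(c,a)$} if $\|w-w^{(a)}\|\le\rho\|w\|$, where $c=m+a-i$.

\begin{lem}\label{pure}
The times $\tau$ at which $g_\tau W$ is not $\rho$-pure lie in $O(1)$ intervals of length $O(\log(1/\rho))$. On an interval where $g_\tau W$ is $\rho$-pure, its type $(c,a)$ is constant and $\frac{d}{d\tau}\log\|g_\tau w\|=r(c,a)+O(\rho)$.
\end{lem}

\begin{proof}
If $g_\tau W$ is not $\rho$-pure, then the norms of the two largest components of $g_\tau w$ are within a factor $d/\rho$ of each other. The ratio of the norms of two nonzero components is an exponential function of $\tau$ whose rate is a nonzero multiple of $d$. This proves the first claim. The type is constant by continuity. The derivative is the average of the rates of the components, with weights $\|g_\tau w^{(a)}\|^2/\|g_\tau w\|^2$.
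\end{proof}

Let $J=\diag(I_m,-I_n)$. It acts on the $a$-th summand by $(-1)^a$. The Pl\"ucker embedding is bi-Lipschitz, so a $\rho$-pure subspace $W$ is $O(\rho)$-close to $JW$.

\begin{lem}\label{flag}
Let $W_1\subsetneq\dots\subsetneq W_l$ be $\rho$-pure of types $(c_j,a_j)$. There are increasing chains of subspaces $W_j^+\subset\R^m$ and $W_j^-\subset\R^n$, of dimensions $m-c_j$ and $a_j$, such that $W_j^+\oplus W_j^-$ is $O(\rho)$-close to $W_j$. In particular $a_j$ is nondecreasing and $c_j$ is nonincreasing.
\end{lem}

\begin{proof}
Let $P_j$ be the orthogonal projection onto $W_j$ and put $H=\sum P_j$. The eigenvalues of $H$ are integers, and $P_j$ is its spectral projection for $[l-j+\frac12,\infty)$. The symmetric matrix $\frac12(H+JHJ)$ commutes with $J$ and is $O(\rho)$-close to $H$. Its spectral projections for the same half-lines are therefore nested, commute with $J$, and are $O(\rho)$-close to the $P_j$. Their ranges split as $W_j^+\oplus W_j^-$. The Pl\"ucker vector of such a range lies in a single summand. It is close to that of $W_j$, so this summand is the $a_j$-th.
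\end{proof}

Fix $C_0>0$ with $\|u_Z\|\,\|u_{-Z}\|<e^{C_0}$ for all $Z\in[-1,1]^{mn}$. For $y\in X$, let $I(y)$ be the set of $i$ such that $\Delta_i(y)\ge C_0$ and $W_i(y)$ is $b^{-1}$-pure, say of type $(c_i,a_i)$. Define
$$\omega(y)=\bigcup_{i\in I(y)}R_{c_i,a_i}.$$

\begin{proof}[Proof of Theorem \ref{main}(a)]
There are $O(1)$ possibilities for the set $I$ and the types. Fix one with shape $\omega_0$, and suppose that it occurs for both $A_0,A\in B$. Put $y=g_{kt}u_{A_0}x$ and $Z=b^k(A-A_0)\in[-1,1]^{mn}$. Then $g_{kt}u_Ax=u_Zy$, and \eqref{stable} gives $W_i(u_Zy)=u_ZW_i(y)$ for $i\in I$.

Let $W_i'=W_i^+\oplus W_i^-$ be given by Lemma \ref{flag} for the subspaces $W_i(y)$. The subspace $u_ZW_i'$ is $O(1/b)$-close to the pure subspace $W_i(u_Zy)$, and hence to $Ju_ZW_i'$. So for a unit vector $v\in W_i^-$, the vector
$$u_{-Z}Ju_Z(0,v)=(2Zv,-v)$$
is $O(1/b)$-close to $W_i'$. That is, $Zv$ is $O(1/b)$-close to $W_i^+$.

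Choose an orthonormal basis of $\R^n$ whose first $a_i$ vectors span $W_i^-$ for each $i\in I$. Choose one of $\R^m$ whose first $c_i$ vectors span $(W_i^+)^\perp$ for each $i\in I$. These bases depend only on $A_0$, and in them the entries of $Z$ in the positions $\omega_0$ are $O(1/b)$. Thus $A$ is $O(b^{-k-1})$-close to a fixed $\omega_0$-flat through $A_0$.
\end{proof}

\section{Choosing the weights of the height function}\label{sec4}

Let $V\subset\{1,\dots,d-1\}$ be nonempty. A family of numbers indexed by $V$ will always be extended to $\{0,\dots,d\}$ by the value $0$ at $0$ and $d$ and by linear interpolation in between. A \textsl{pattern} on $V$ is a family of types $(c_i,a_i)_{i\in V}$ with $m+a_i-c_i=i$, where $a_i$ is nondecreasing and $c_i$ is nonincreasing. It has shape $\omega=\bigcup R_{c_i,a_i}$ and rates $r_i=r(c_i,a_i)$, which we extend as above.

\begin{prop}\label{weights}
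For each pair \eqref{pair1} or \eqref{pair2} with $\gamma>0$ there are $\beta_1,\dots,\beta_{d-1}>0$ with the following property. For every pattern on a nonempty set $V$ and all positive numbers $(z_i)_{i\in V}$, some index $j\in\{1,\dots,d-1\}$ that maximizes $\beta_jz_j$ satisfies
\begin{equation}\label{fit}
\chi(\omega)+\beta_jr_j\ge\gamma.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $i\mapsto1/\beta_i$, extended by $0$ at $0$ and $d$, is concave. Then the maximum of $\beta_jz_j$ is attained in $V$, because an inequality $z_i\le M/\beta_i$ on $V\cup\{0,d\}$ persists at the interpolated indices.

For \eqref{pair2} take $\beta_i=1/w_i$, and let $j\in V$ be a maximizer, of type $(c,a)$. If $ac=0$, then $r_j=w_j$. Otherwise $\chi(\omega)\ge\theta(c,a)=1-r_j/w_j$. In both cases \eqref{fit} holds.

Now consider \eqref{pair1}. From \eqref{defF} and $\sigma\le n^2/d$ we get
\begin{equation}\label{basic}
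q\le n^2/d,\qquad\gamma\le pm/d,\qquad\gamma\le qm/n.
\end{equation}
Put $\beta_i^0=\max\{q/n,\gamma/(ni)\}$, so that $1/\beta_i^0$ is concave in the above sense. Let $\beta_i=\beta_i^0$, with one exception: if $n\ge2$, let
$$\beta_{d-2}=\beta^*:=\frac qn\cdot\frac{d-1}{d-2}.$$
In that case $d-2\ge m\ge n$ and $\beta^0_{d-2}=q/n<\beta^*\le3q/(2n)$. The definition of $\sigma$ also gives
\begin{equation}\label{slow}
\beta^*(m-n)+q=q/\sigma\ge\min(p,1).
\end{equation}
Inequality \eqref{fit} is equivalent to
\begin{equation}\label{goal}
\beta_jr_j+q\ge\min(p,\,n-|\omega|).
\end{equation}
It holds whenever $\beta_jr_j\ge\gamma$. By \eqref{basic}, this is the case if $r_j\ge m$.

\smallskip
\textsl{Step 1: every $j\in V$ satisfies \eqref{goal}.} Let $j$ have type $(c,a)$, so that $|\omega|\ge ac$.

If $a=0$, then $r_j=nj$ and $\beta_jr_j\ge\gamma$. If $c=0$, then $r_j=m(n-a)\ge m$.

Suppose that $1\le ac\le n-1$, and put $l=n-ac$. Then
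$$r_j=ml-n+(c-1)(ma-n).$$
If $l\ge2$, then $r_j\ge m$. If $l=1$, then either $c=1$, $j=d-2$ and $r_j=m-n$, or $c\ge2$ and $r_j\ge2(m-n)$. In both cases $\beta_jr_j\ge\beta^*(m-n)$, and \eqref{slow} gives \eqref{goal}.

Suppose that $ac\ge n$. We show that $\beta_jr_j+q\ge n-ac$ for each possible value of $\beta_j$. If $\beta_j=q/n$, then $r_j\ge-ac$ by \eqref{rid}, so
$$\beta_jr_j+q\ge\tfrac qn(n-ac)\ge n-ac.$$
If $\beta_j=\gamma/(nj)$, we use \eqref{rid}, \eqref{basic} and $cj\ge c(m+1-c)\ge m$ to get
$$\beta_jr_j+q=p-\frac{\gamma da}{nj}\ge p-\frac{pma}{nj}\ge\frac pn(n-ac)\ge n-ac.$$
If $j=d-2$ and $n\ge2$, then $(c,a)=(2,n)$ and $r_j=-2n$. Hence
$$\beta^*r_j+q=-\frac{qd}{d-2}\ge-n=n-ac.$$

\smallskip
\textsl{Step 2: no element of $V$ is a maximizer.} The number $M_0=\max_i\beta_i^0z_i$ is attained in $V$. So in this case $n\ge2$, the maximizer is $j=d-2\notin V$, and $\beta^*z_{d-2}>M_0$.

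If $d-1\notin V$, then $z_{d-3}=\frac32z_{d-2}$, so $M_0\ge\frac qnz_{d-3}\ge\beta^*z_{d-2}$. If $V=\{d-1\}$, then $M_0\ge\frac qnz_{d-1}=\beta^*z_{d-2}$. Both are impossible. Therefore $d-1\in V$, and the preceding element $i$ of $V$ satisfies $1\le i\le d-3$. Let $i$ have type $(c,a)$ and let $d-1$ have type $(c',a')$. By \eqref{rid},
$$r_{d-2}=r_{d-1}-n+d\mu,\qquad\mu=\frac{a'-a}{d-1-i}=\frac{a'-a}{n-1-a+c}\ge0.$$
There are two possibilities for $(c',a')$.

Suppose that $(c',a')=(1,n)$. Then $c\ge1$, $|\omega|\ge n+a(c-1)$, $r_{d-1}=-n$, and
$$\beta^*r_{d-2}+q=\frac{qd}{n(d-2)}\big((d-1)\mu-n\big).$$
If $c=1$, then $\mu=1$ and this is nonnegative. If $c\ge2$, we use $(d-1)\mu\ge n-a$ and $qd\le n(d-2)$ to see that it is at least $-a\ge n-|\omega|$. In both cases \eqref{goal} holds.

Suppose that $(c',a')=(0,n-1)$. Then $r_{d-2}=m-n+d\mu$. If $ac\ge n-1$, then \eqref{goal} follows from \eqref{slow}. If $ac\le n-2$, we claim that $\mu\ge\frac{n-1}{d-1}$. This is clear when $a=0$ or $c=0$. Otherwise $a+c\le ac+1\le n-1$, which gives $\mu\ge\frac12\ge\frac{n-1}{d-1}$. Consequently
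$$r_{d-2}\ge m-n+\frac{d(n-1)}{d-1}=\frac{m(d-2)}{d-1},$$
and so $\beta^*r_{d-2}\ge qm/n\ge\gamma$.
\end{proof}

\section{The height function along a trajectory}\label{sec5}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We may assume that $\gamma>0$. With the weights of Proposition \ref{weights}, put
$$\Phi=\max_{1\le i\le d-1}\beta_ih_i,\qquad Q=\big\{\max_i\Delta_i\le4^{b^2}t\big\}.$$
The function $\Phi$ is continuous and bounded below, and it is $O(1)$-Lipschitz along trajectories. Fix $y$ and $T=Nt$, and regard $\Delta_i$, $h_i$ and $\Phi$ as functions of $\tau$ by evaluating them at $g_\tau y$.

We first choose a threshold which the gaps rarely cross. For $1\le l\le b^2$, let $S_l$ be the set of $\tau\in[0,T]$ at which some $\Delta_i$ lies in $[\frac12\cdot4^lt,\frac32\cdot4^lt]$. These ranges are disjoint, so each $\tau$ lies in at most $d-1$ of the sets $S_l$. Choose $l$ with $|S_l|\le dT/b^2$, and put $M=4^lt$ and $L=bM$.

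Cut $[0,T]$ into \textsl{windows} of length $L$ and a remainder of length less than $L$. Each window is a union of \textsl{steps} $[kt,(k+1)t]$. Call a window \textsl{bad} if some $\Delta_i$ takes the value $M$ in it. Since the gaps are $d$-Lipschitz, a bad window meets $S_l$ in measure at least $M/(2d)$. So the bad windows have total length at most $2d^2T/b$.

We claim that on every other window $[\tau_0,\tau_1]$,
\begin{multline}\label{window}
\Phi(\tau_1)-\Phi(\tau_0)\le t\sum_{\tau_0\le kt<\tau_1}\chi\big(\omega(g_{kt}y)\big)\\-\gamma\,\big|\{\tau\in[\tau_0,\tau_1]:g_\tau y\notin Q\}\big|+O(L/b).
\end{multline}
The set $V=\{i:\Delta_i>M\}$ is constant on the window. If $V$ is empty, the trajectory stays in $Q$, and $\Phi=O(M)$ by \eqref{hgap}. So \eqref{window} holds.

Suppose that $V\ne\varnothing$. For $i\in V$ put $z_i(\tau)=-\log\|W_i(g_\tau y)\|$. These numbers are positive by \eqref{hgap} and \eqref{covol}, since $M\ge4t$ is large. Extend them as in \S\ref{sec4}. Outside $V$ the second differences of $(h_i)$ are at most $M$ in absolute value, so $z_i=h_i+O(M)$ for all $i$. Hence the $O(1)$-Lipschitz function $\phi=\max_i\beta_iz_i$ satisfies $\phi=\Phi+O(M)$.

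By Lemma \ref{pure}, on all but $O(1)$ steps of the window the subspaces $W_i(g_\tau y)$, $i\in V$, are $b^{-1}$-pure throughout the step. Consider such a step $[kt,(k+1)t]$. By Lemma \ref{flag}, the types form a pattern on $V$. Its shape is contained in $\omega(g_{kt}y)$, because $M\ge C_0$. By Lemma \ref{pure} and interpolation, $z_i'=-r_i+O(1/b)$ for all $i$. Wherever $\phi$ is differentiable, $\phi'=\beta_jz_j'$ for every maximizing index $j$. Since $\chi$ is nondecreasing, Proposition \ref{weights} gives
$$\phi'\le\chi\big(\omega(g_{kt}y)\big)-\gamma+O(1/b)$$
almost everywhere on the step. On the remaining steps we use $\phi'=O(1)$ and $\chi\ge0$. Integrating over the window gives \eqref{window}, because $t\le M=L/b$.

On bad windows and on the remainder, \eqref{window} holds trivially with an error of the order of their length. Summing over $[0,T]$, we obtain
$$\Phi(T)-\Phi(0)\le t\sum_{k<N}\chi\big(\omega(g_{kt}y)\big)-\gamma\,\big|\{\tau\in[0,T]:g_\tau y\notin Q\}\big|+O(T/b+L).$$
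Finally, $\Phi(T)$ is bounded below and $L\le b\,4^{b^2}t$. Dividing by $t$ proves (b).
\end{proof}

\section{Optimality}\label{sec6}

Matrices with vanishing last row are singular: the covolume of the image of $\Z^d\cap e_m^\perp$ under $g_tu_A$ tends to $0$. They form a subspace of dimension $n(m-1)$. This proves Theorem \ref{lower} for $s\le n(m-1)$, so from now on $s=n(m-1)+p$ with $p>0$.

We state the result of \cite{DFSU} that we need, in our normalization of time. A \textsl{template} is a continuous piecewise linear map $\psi:[0,\infty)\to\R^d$ such that
\begin{itemize}
\item $\psi_1\le\dots\le\psi_d$, $\ \sum_i\psi_i=0$, and $-m\le\psi_i'\le n$;
\item on each interval where $\psi_i<\psi_{i+1}$, the function $\Psi_i=\psi_1+\dots+\psi_i$ is convex, with slopes of the form $r(c,a)$, $m+a-c=i$.
\end{itemize}
On an interval of linearity these slopes define a pattern on $\{i:\psi_i<\psi_{i+1}\}$. Let $\omega_\psi(\tau)$ be its shape, which is empty if $\psi=0$. The local contraction rate of \cite{DFSU} equals $mn-|\omega_\psi(\tau)|$. Applied to the class of templates at bounded distance from $\psi$, the variational principle of \cite{DFSU} (announced as \cite[Theorem 2.3]{DFSU0}) gives the following.

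\begin{thm}[Das, Fishman, Simmons, Urba\'nski]\label{vp}
For any template $\psi$, the set of $A$ with $\sup_{\tau,i}|f_i(g_\tau u_A\Z^d)-\psi_i(\tau)|<\infty$ has Hausdorff dimension at least
$$\liminf_{T\to\infty}\frac1T\int_0^T\big(mn-|\omega_\psi(\tau)|\big)\,d\tau.$$
\end{thm}

\subsection*{The templates}
We use templates with $\psi_1=\dots=\psi_{d-2}$. They are determined by the gaps $\xi=\psi_{d-1}-\psi_{d-2}$ and $\eta=\psi_d-\psi_{d-1}$, and they are built from the phases below. A dash means that the corresponding gap vanishes. If $d=2$, we omit $\xi$ and use only O, D and U.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
\text{phase}&\text{type of }d-2&\text{type of }d-1&\xi'&\eta'&|\omega_\psi|\\\hline
\mathrm O&-&-&0&0&0\\
\mathrm D&-&(1,n)&0&\frac{nd}{d-1}&n\\
\mathrm U&-&(0,n-1)&0&-\frac{md}{d-1}&0\\
\mathrm S&(1,n-1)&(0,n-1)&\frac{(n-1)d}{d-2}&-d&n-1\\
\mathrm S'&(1,n-1)&-&-\frac{(m-n)d}{2(d-2)}&0&n-1\\
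\mathrm R&(1,n-1)&(1,n)&-\frac{(m-1)d}{d-2}&d&n\\
\mathrm P&(2,n)&(1,n)&\frac{nd}{d-2}&0&2n
\end{array}$$
For $j=1,2,\dots$ we make an excursion from the origin back to the origin, of duration $j+O(\sqrt j)$, and then stay in phase O for time $j(1-\delta)/\delta$. The excursion is chosen as follows.
\begin{itemize}
\item If $q=pn/d$, as is always the case for $n=1$, run D for time $jm/d$ and then U for time $jn/d$.
\item If $q>pn/d$ and $m>n$, run D for time $(1-\sigma)j$, then S until $\eta=0$, then $\mathrm S'$ until $\xi=0$. The slope of $\Psi_{d-2}$ is $-n\frac{d-2}{d-1}$ in D and $m-n$ in S and $\mathrm S'$. So the last two phases together last $\sigma j$.
\item If $q>pn/d$ and $m=n$, then $\sigma=1$. Run D for time $\sqrt j$, S until $\eta=0$, $\mathrm S'$ for time $j$, R until $\xi=0$, and U until $\eta=0$.
\end{itemize}
The quantity $\min(s,mn-|\omega_\psi|)$ equals $n(m-1)$ in D, equals $s$ in O and U, and equals $n(m-1)+\min(p,1)$ in S and $\mathrm S'$. Hence in all cases
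\begin{equation}\label{avg}
\lim_{T\to\infty}\frac1T\int_0^T\min(s,\,mn-|\omega_\psi|)\,d\tau=(1-\delta)s+\delta F(s).
\end{equation}
For each $M$, we have $\xi+\eta\ge M$ during all but a bounded part of every late excursion. So the matrices in Theorem \ref{vp} satisfy $\lesc(u_A\Z^d)\ge\delta$.

For the second assertion of Theorem \ref{lower}, let $m\ge2$ and $\delta=1$. For large $j$ we modify the end of the $j$-th excursion.
\begin{itemize}
\item If $n\ge2$, stop its last phase when $\xi+\eta=j^{1/3}$. Run S until $\eta=0$, if this is not yet the case, and then R until $\xi=0$.
\item If $n=1$, insert P for time $j^{1/3}$ after D. Replace U by S, which for $n=1$ has empty shape and $\xi'=0$. When $\eta=0$, run R until $\xi=0$.
\end{itemize}
In both cases we arrive at $\xi=0$, $\eta\asymp j^{1/3}$, and we enter phase D of the next excursion at that point. The changes take time $O(j^{1/3})$, so \eqref{avg} still holds. They keep $\xi+\eta\gg j^{1/3}$, so $\xi+\eta\to\infty$ and the matrices in Theorem \ref{vp} are singular.

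All these maps are templates. The slope conditions hold because each row of the table is a pattern. On each maximal interval where $\eta>0$, the phases R, D, P, with $\Psi_{d-1}'=-n$, precede the phases U, S, with $\Psi_{d-1}'=m$. On each maximal interval where $\xi>0$, the phase P, with $\Psi_{d-2}'=-2n$, precedes S, $\mathrm S'$, R, with $\Psi_{d-2}'=m-n$. This gives convexity.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $\psi$ be the appropriate template above. The average of $mn-|\omega_\psi|$ over $[0,T]$ converges to some $\alpha>0$, and we may assume that $\ep<\alpha$. By Theorem \ref{vp} and periodicity in $A$, for some $C$ the compact set
$$\mathcal D=\big\{A\in[0,1]^{mn}:|f_i(g_\tau u_A\Z^d)-\psi_i(\tau)|\le C\text{ for all }i,\tau\big\}$$
meets $[0,1)^{mn}$ in a set of Hausdorff dimension greater than $\alpha-\ep/2$. Frostman's lemma gives a probability measure $\nu$ on that set with $\nu(B)\le C'(\operatorname{diam}B)^{\alpha-\ep/2}$ for all cubes $B$. Fix a large $b=e^{dt}$.

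\smallskip
\textsl{Claim. For all $k$ outside a set of density zero, each cube of generation $k$ has $O(b^{mn-|\omega_\psi(kt)|})$ children meeting $\mathcal D$.}

\smallskip
The claim is trivial when $\omega_\psi(kt)$ is empty. The phases R and P have density zero, and there are $O(\sqrt T)$ phases up to time $T$. So it suffices to consider a late phase D, S or $\mathrm S'$ with nonempty shape, and times at more than a fixed distance from its ends. This distance may depend on $C$ and $b$.

In such a phase, $\omega_\psi$ is the rectangle $R_{c,a}$ of a single index $i$, namely $i=d-1$ in D and $i=d-2$ in S and $\mathrm S'$. After a bounded amount of time is removed at the ends, $\psi_{i+1}-\psi_i>2C+C_0$. On the remaining interval, each $A\in\mathcal D$ has $W_i(g_\tau u_A\Z^d)=g_\tau W$ for a fixed $W$. By \eqref{covol}, a suitably normalized Pl\"ucker vector $w$ of $W$ satisfies
$$\log\|g_\tau w\|=\Psi_i(\tau)+O(C+1),\qquad\text{where }\Psi_i'=r(c,a).$$
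For $a'\ne a$, the function $e^{-\Psi_i(\tau)}\|g_\tau w^{(a')}\|$ is thus bounded by $e^{O(C+1)}$, and it is either zero or an exponential whose rate is a nonzero multiple of $d$. So it decays exponentially with the distance from the ends of the interval. Beyond a bounded distance from the ends, $g_\tau W$ is therefore $b^{-1}$-pure of type $(c,a)$. For such $kt$ we have $\omega(g_{kt}u_A\Z^d)\supset R_{c,a}$, and Theorem \ref{main}(a) proves the claim.

\smallskip
Choose integers $N_k\in\{\lfloor b^s\rfloor,\lceil b^s\rceil\}$ such that $N_0\cdots N_{k-1}$ stays within a constant factor of $b^{sk}$. In each cube of generation $k$, split the children meeting $\mathcal D$ into at most $G_k$ groups, each of size at most $N_k$. We can always take $G_k\le b^{mn}$. By the claim, outside a set of density zero we can take
$$G_k\ll b^{\max(mn-|\omega_\psi(kt)|-s,\,0)}.$$

Now build a probability measure $\nu'$, starting from the unit cube. In each cube of positive $\nu'$-mass, keep only a group of largest $\nu$-mass, and divide the $\nu'$-mass among its members in proportion to $\nu$. The limit measure is supported on the closed set $\mathcal D$. The mass assigned to a cube $B$ of generation $k$ is at most $G_0\cdots G_{k-1}\,\nu(B)$. By the mass distribution principle and \eqref{avg},
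\begin{align*}
\dim_H(\operatorname{supp}\nu')&\ge\alpha-\frac\ep2-\limsup_{k\to\infty}\frac1k\sum_{l<k}\log_bG_l\\
&\ge(1-\delta)s+\delta F(s)-\frac\ep2-O\Big(\frac1{\log b}\Big).
\end{align*}
For large $b$ this is at least $(1-\delta)s+\delta F(s)-\ep$.

Finally, enlarge the tree of retained cubes in any way so that each of its cubes of generation $k$ has exactly $N_k$ children. The limit set $E$ of the enlarged tree is compact and contains $\operatorname{supp}\nu'\subset\mathcal D$. The measure that gives equal mass to all cubes of each generation shows that $E$ is Ahlfors $s$-regular.
\end{proof}

\begin{thebibliography}{KKLM17}

\bibitem[AG26]{AG} G.~Aggarwal and A.~Ghosh, \emph{On the packing dimension of weighted singular matrices on fractals}, Adv. Math. \textbf{493} (2026), 110931.

\bibitem[BCC19]{BCC} Y.~Bugeaud, Y.~Cheung and N.~Chevallier, \emph{Hausdorff dimension and uniform exponents in dimension two}, Math. Proc. Cambridge Philos. Soc. \textbf{167} (2019), 249--284.

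\bibitem[Che11]{Che} Y.~Cheung, \emph{Hausdorff dimension of the set of singular pairs}, Ann. of Math. \textbf{173} (2011), 127--167.

\bibitem[CC16]{CC} Y.~Cheung and N.~Chevallier, \emph{Hausdorff dimension of singular vectors}, Duke Math. J. \textbf{165} (2016), 2273--2329.

\bibitem[D85]{Dani} S.~G.~Dani, \emph{Divergent trajectories of flows on homogeneous spaces and Diophantine approximation}, J. Reine Angew. Math. \textbf{359} (1985), 55--89.

\bibitem[DFSU17]{DFSU0} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{A variational principle in the parametric geometry of numbers, with applications to metric Diophantine approximation}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 835--846.

\bibitem[DFSU24]{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. \textbf{437} (2024), 109435.

\bibitem[EMM98]{EMM} A.~Eskin, G.~A.~Margulis and S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. \textbf{147} (1998), 93--141.

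\bibitem[KKLM17]{KKLM} S.~Kadyrov, D.~Kleinbock, E.~Lindenstrauss and G.~A.~Margulis, \emph{Singular systems of linear forms and non-escape of mass in the space of lattices}, J. Anal. Math. \textbf{133} (2017), 253--277.

\bibitem[Kha20]{Kha} O.~Khalil, \emph{Singular vectors on fractals and projections of self-similar measures}, Geom. Funct. Anal. \textbf{30} (2020), 482--535.

\bibitem[KP26]{KP} T.~Kim and J.~Park, \emph{Weighted singular vectors in common-base self-similar sets}, preprint, arXiv:2608.15845.

\bibitem[Mor23]{Mor} R.~Mor, \emph{Bounding entropy for one-parameter diagonal flows on $SL_d(\R)/SL_d(\Z)$ using linear functionals}, arXiv:2302.07122.

\bibitem[SS09]{SS} W.~M.~Schmidt and L.~Summerer, \emph{Parametric geometry of numbers and applications}, Acta Arith. \textbf{140} (2009), 67--91.

\bibitem[SY24]{SY} N.~Shah and P.~Yang, \emph{An upper bound of the Hausdorff dimension of singular vectors on affine subspaces}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024).

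\end{thebibliography}
\end{document}
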